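\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}     {Theorem}[section]
\newtheorem{prop}    [thm]{Proposition}
\newtheorem{cor}     [thm]{Corollary}
\newtheorem{lemma}   [thm]{Lemma}

\newcommand{\proof} {\noindent{\bf Proof. }}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\def\H{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\def\Re{{\rm Re\,}}
\def\bar{\overline}

\begin{document}

\title{Symplectic non-squeezing in Hilbert space\\
and periodic orbits of truncated Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We give a short proof of the non-squeezing theorem of Sukhov
and Tumanov for symplectomorphisms whose derivatives are bounded in a
Hilbert scale. A suitable average of coordinate projections almost
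commutes with all these derivatives. Truncating a radial Hamiltonian by
this average reduces the theorem to the existence of one periodic orbit
in $\C^n$, and Wirtinger's inequality completes the argument.
\bigskip

\tableofcontents

\section{Introduction}

Equip $\C^n$, with coordinates $Z_j=x_j+iy_j$, with the form
$\omega=\sum_j dx_j\wedge dy_j$. According to Gromov \cite{Gr}, a ball
of radius $r$ embeds symplectically in the cylinder $\{|Z_1|<R\}$ only
when $r\le R$. Hamiltonian PDEs raise the same question in Hilbert
space. Kuksin \cite{Ku} answered it for a class of compact perturbations
of linear maps by a limiting version of the Hofer--Zehnder capacity; see
also Rigolli \cite{Ri}. Bourgain \cite{Bou}, Colliander, Keel,
Staffilani, Takaoka, and Tao \cite{CKSTT}, and Killip, Visan, and Zhang
\cite{KVZ} treated particular equations by approximating their flows.
Abbondandolo and Majer \cite{AM} settled the case of a convex image.
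Sukhov and Tumanov \cite{ST} proved non-squeezing for every
symplectomorphism whose derivative and its inverse are uniformly bounded
in a Hilbert scale. Some hypothesis is necessary: Abbondandolo
\cite{Ab} has recently squeezed a Hilbert ball by a smooth
symplectomorphism with unbounded derivative. His paper lists further
positive results.

Here we give a simpler proof of the theorem of Sukhov and Tumanov in its
full generality. The original proof, the only one we know, solves a
boundary value problem for pseudoholomorphic discs in Hilbert space. It
involves estimates of an almost complex structure in the scale, weighted
singular integrals on vector-valued $L^p$ spaces, Schauder's theorem,
and Lelong's inequality. We need none of these. We transport a radial
Hamiltonian to the image of the ball and truncate it to $\C^n$ by an
operator that almost commutes with the derivative of the map. If the
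ball is squeezed, the truncated system has a periodic orbit whose action
exceeds its energy. Pulled back to the ball, this orbit almost solves a
linear equation with frequencies less than 1, which forces its action to
be too small. We never have to show that a truncated flow approximates
the true one.

The ingredients have well-known sources. The radial Hamiltonian and the
existence of the orbit (Theorem \ref{orbit}) come from the proof of
Gromov's theorem by Hofer and Zehnder \cite{HZ}. Smooth truncations of
Hamiltonians appear in \cite{CKSTT}, and very slowly varying ones in
\cite{KVZ}. The almost commuting operator is an instance of the
quasicentral approximate units of operator theory \cite{Ar}. Our
contribution is to combine them through the action estimate
\eqref{final}. We include a proof of Theorem \ref{orbit}, so that no
symplectic rigidity result is assumed. Apart from basic analysis, the
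only result quoted is the abstract linking theorem of Benci and
Rabinowitz.

\section{Symplectic structure on Hilbert spaces}

This section fixes the notation and proves two elementary facts.

\subsection{Loops and action}

Let $\H$ be a complex Hilbert space with an orthonormal basis
$(e_j)_{j\ge1}$ and coordinates $Z_j$. Let $\B$ be its open unit ball,
and let $P_n$ be the orthogonal projection onto the span $\C^n$ of
$e_1,\dots,e_n$. Operators are $\R$-linear and bounded. Adjoints and
gradients refer to the real inner product $(u,v)=\Re\sum_j u_j\bar v_j$.
The standard symplectic form is $\omega(u,v)=(iu,v)$. For a real $C^1$
function $H$ we put
\[
X_H=\frac{i}{2}\nabla H .
\]
The function $H$ is constant along every solution of $\dot u=X_H(u)$.

A {\it loop} is a $2\pi$-periodic map $u(t)=\sum_{k\in\Z}\hat u_k
e^{ikt}$ with values in $\H$. We write $\oint$ for the mean value over a
period, and $\|u\|_{L^2}^2=\oint\|u\|^2$. The {\it action} of $u$ is
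\[
\A(u)=\oint (iu,\dot u)=\sum_k k\|\hat u_k\|^2 .
\]
It does not change when a constant is added to $u$. Parseval's identity
gives Wirtinger's inequality
\begin{equation}
\label{wirt}
\|u-\hat u_0\|_{L^2}\le\|\dot u\|_{L^2}.
\end{equation}

\subsection{Symplectomorphisms}

A {\it symplectomorphism} is a $C^1$ diffeomorphism $\Phi$ between open
subsets of $\H$ such that $\Phi^*\omega=\omega$. Each derivative
$F=d\Phi(Z)$ is invertible and satisfies $F^*iF=i$. Hence
\begin{equation}
\label{adjoint}
F^*=-iF^{-1}i,\qquad (F^{-1})^*=-iFi .
\end{equation}
The next lemma will let us extend a function from the image of a ball to
all of $\H$.

\begin{lemma}
\label{closed}
Let $\Phi:r\B\to G$ be a symplectomorphism with
$\|d\Phi(Z)^{-1}\|\le C$ for all $Z$. If $0<\rho<r$, then
$Y=\Phi(\rho\bar\B)$ is closed in $\H$.
\end{lemma}
\proof
Since $Y$ is closed in $G$, it suffices to show that $y+v\in G$ whenever
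$y\in Y$ and $C\|v\|<r-\rho$. Otherwise, let $T\in(0,1]$ be the first
time at which $y+tv\notin G$. The path $\Phi^{-1}(y+tv)$, $0\le t<T$,
starts in $\rho\bar\B$ and has speed at most $C\|v\|$. So it has a limit
$x\in r\B$ as $t\to T$. Then $y+Tv=\Phi(x)\in G$, a contradiction.
$\blacksquare$

\subsection{Hilbert scales}

Fix positive numbers $\theta_j\to\infty$. The associated {\it Hilbert
scale} consists, for $s\ge0$, of the spaces $\H_s\subset\H_0=\H$ with
the norms $\|Z\|_s^2=\sum_j\theta_j^{2s}|Z_j|^2$. A norm without a
subscript is that of $\H_0$. The scale enters the proof of Theorem
\ref{main} only through the following statement.

\begin{prop}
\label{average}
Let $s>0$, and let $\F$ be a family of linear symplectomorphisms of
$\H$. Assume that for all $F\in\F$ the operators $F$ and $F^{-1}$ have
norm at most $C$ both on $\H_0$ and on $\H_s$. Then for every $\eps>0$
there is an operator
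\[
M={\rm Diag}(\mu_1,\dots,\mu_n,0,0,\dots),\qquad
1=\mu_1\ge\dots\ge\mu_n>0,
\]
such that $\|MF-FM\|\le\eps$ for all $F\in\F$.
\end{prop}
\proof
By \eqref{adjoint}, the adjoints obey the same bounds, so we may assume
that $\F$ is closed under taking adjoints. For $F\in\F$ we have
\[
\|(I-P_l)FP_k\|\le
C\Big(\max_{j\le k}\theta_j\Big/\min_{j>l}\theta_j\Big)^s ,
\]
and for fixed $k$ the right side tends to 0 as $l\to\infty$. Thus, given
$N$, we can choose $1\le k_0<\dots<k_{N+1}$ so that the projections
$\Pi_j=P_{k_j}$ satisfy
\[
\|(I-\Pi_{j+1})F\Pi_j\|\le 1/N,\qquad 0\le j\le N,\quad F\in\F .
\]
Put $\Delta_j=\Pi_j-\Pi_{j-1}$. For $1\le j\le N$,
\[
(I-\Pi_j)F\Pi_j=\Delta_{j+1}F\Delta_j
+(I-\Pi_{j+1})F\Pi_j+\Delta_{j+1}F\Pi_{j-1}.
\]
Each of the last two terms has norm at most $1/N$. The $\Delta_j$ are
mutually orthogonal projections, so
$\|\sum_j\Delta_{j+1}F\Delta_j\|\le C$. Therefore
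$T(F)=\sum_{j=1}^N(I-\Pi_j)F\Pi_j$ has norm at most $C+2$. For
\[
M=\frac1N\,(\Pi_1+\dots+\Pi_N)
\]
we have $N(FM-MF)=T(F)-T(F^*)^*$. It remains to take $N\ge(2C+4)/\eps$.
$\blacksquare$

\section{Main results}

We prove the following theorem of Sukhov and Tumanov
\cite[Theorem 3.1]{ST}.

\begin{thm}
\label{main}
(Non-squeezing theorem.) Let $r,R>0$, and let $\Phi$ be a $C^1$
symplectomorphism of $r\B$ onto an open set
$G\subset\{Z\in\H:|Z_1|<R\}$. Assume that for some $s>0$ the operators
$d\Phi(Z)$ and $d\Phi(Z)^{-1}$ are bounded on $\H_0$ and on $\H_s$,
uniformly in $Z\in r\B$. Then $r\le R$.
\end{thm}

In \cite{ST} the bounds are assumed for all indices in an interval
$[0,s_0]$; we use just its endpoints. In particular, the application to
discrete Schr\"odinger equations given there is covered. We bypass, and
do not reprove, the existence theorem for discs
\cite[Theorem 3.2]{ST}. Its place is taken by the following
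finite-dimensional fact, which is a $C^1$ version of a result in
\cite[Chapter 3]{HZ}. We prove it in Section \ref{sec-orbit}.

\begin{thm}
\label{orbit}
Let $c\in\C$, $R>0$, and $m>R^2$. Let $K:\C^n\to[0,m]$ be a $C^1$
function that vanishes near $0$ and equals $m$ outside a compact set
$\Gamma\subset\{|u_1-c|<R\}$. Then the equation $\dot u=X_K(u)$ has a
$2\pi$-periodic solution with $\A(u)>K(u)$.
\end{thm}

Here $K(u)$ denotes the constant value of $K$ along the solution.
\medskip

\noindent
{\bf Proof of Theorem \ref{main}.}
Suppose that $r>R$. After a translation in the target, $\Phi(0)=0$ and
$G\subset\{|Z_1-c|<R\}$ for some $c\in\C$. Let $C$ be a common bound for
the operator norms in the hypothesis.
\smallskip

{\it The Hamiltonian.}
Choose $m$ and $\rho>0$ with $R^2<m<\rho^2<r^2$. Since $m<\rho^2$, there
is a smooth function $h:\R\to[0,m]$ such that $h=0$ near $(-\infty,0]$,
$h=m$ on $[\rho^2,\infty)$, and $0\le h'\le\kappa$ for a constant
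$\kappa<1$. Put $\beta=\max|h''|$. Taylor's formula gives
$0\le h(\sigma-h'(\sigma)/\beta)\le h(\sigma)-h'(\sigma)^2/(2\beta)$,
whence the familiar inequality
\begin{equation}
\label{taylor}
(h')^2\le2\beta h .
\end{equation}
Define $H(y)=h(\|\Phi^{-1}(y)\|^2)$ for $y\in G$, and $H=m$ elsewhere.
Then $H=m$ outside the set $Y=\Phi(\rho\bar\B)\subset G$. This set is
bounded because $\|d\Phi\|\le C$, and closed by Lemma \ref{closed}.
Hence $H$ is of class $C^1$ on $\H$. By \eqref{adjoint},
\begin{equation}
\label{field}
X_H(\Phi(x))=h'(\|x\|^2)\,i(F^{-1})^*x=h'(\|x\|^2)\,F(ix),
\qquad F=d\Phi(x).
\end{equation}

{\it The orbit.}
Put $\eps=(1-\kappa)/(2\beta C^3r^2)$. Let $M$ and $n$ be given by
Proposition \ref{average} for the family of all derivatives of $\Phi$,
and set
\[
K(u)=H(M^{1/2}u),\qquad u\in\C^n .
\]
On $\C^n$ the operator $M^{1/2}$ is invertible and preserves the first
coordinate. So Theorem \ref{orbit} applies with
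$\Gamma=M^{-1/2}(Y\cap\C^n)$. It gives a loop $u$ with $\A(u)>K(u)\ge0$
such that, for $y=M^{1/2}u$,
\begin{equation}
\label{motion}
\dot u=M^{1/2}X_H(y),\qquad \dot y=MX_H(y).
\end{equation}
Since $u$ is not constant, $X_H(y)\ne0$ at some time. At that time
$y\in G$, and $\sigma=\|\Phi^{-1}(y)\|^2$ satisfies
$\tau:=h'(\sigma)>0$. As $h$ is monotone, $h(\sigma)<m$, and $h$ takes
this value only at $\sigma$. But $H(y)=K(u)$ is constant in time. Hence
$y=\Phi(x)$ for a $C^1$ loop $x$ in $r\B$ with $\|x\|^2\equiv\sigma$,
and $K(u)=h(\sigma)$.
\smallskip

{\it The estimate.}
Write $F=d\Phi(x(t))$. By \eqref{field} and \eqref{motion},
\[
\dot x=\tau F^{-1}MF(ix)=\tau iMx+\tau\eta,\qquad
\eta=F^{-1}(MF-FM)(ix),
\]
where $\|\eta\|\le Cr\eps$. The mean of $\dot x$ is zero, so
$\dot x=\tau iM(x-\hat x_0)+\tau(\eta-\hat\eta_0)$. Since $\|M\|\le1$
and $\tau\le\kappa$, inequality \eqref{wirt} yields
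\begin{equation}
\label{slow}
\|\dot x\|_{L^2}\le\kappa\|\dot x\|_{L^2}+Cr\eps\tau .
\end{equation}
On the other hand, $\|X_H(y)\|\le Cr\tau$ and
$\|\dot y\|\le C\|\dot x\|$. By \eqref{motion} and \eqref{wirt},
\[
\A(u)=\oint\big(i(u-\hat u_0),\dot u\big)
=\oint\big(i(y-\hat y_0),X_H(y)\big)
\le Cr\tau\|\dot y\|_{L^2}\le C^2r\tau\|\dot x\|_{L^2}.
\]
Together with \eqref{slow} and \eqref{taylor}, this gives
\begin{equation}
\label{final}
\A(u)\le\frac{C^3r^2\eps}{1-\kappa}\,\tau^2
=\frac{h'(\sigma)^2}{2\beta}\le h(\sigma)=K(u),
\end{equation}
contrary to the choice of $u$.
$\blacksquare$
\medskip

The same argument recovers the other non-squeezing statement of
\cite{ST}, Corollary 3.3 there. It concerns the antilinear part
$F^a=\frac12(F+iFi)$ of $F=d\Phi(Z)$.

\begin{cor}
Theorem \ref{main} remains true if the bounds on $\H_s$ are replaced by
a uniform bound for the operators $F^a:\H_0\to\H_s$.
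\end{cor}
\proof
Take $M=P_n$ with $n$ so large that $\|(I-M)F^a\|\le\eps/2$ for all $F$.
Only \eqref{slow} needs a new proof. For $\xi=\tau F(ix)$ we have
$F\dot x=M\xi$ and $\tau ix-\dot x=F^{-1}(I-M)\xi$. Also
$(F^{-1})^*=F-2F^a$ by \eqref{adjoint}. Thus
\[
(\tau ix-\dot x,\dot x)=\big((I-M)\xi,\,M\xi-2F^a\dot x\big)
=-2\big(\xi,(I-M)F^a\dot x\big)\ge-Cr\eps\tau\|\dot x\| .
\]
Taking means and using $\A(x)\le\|\dot x\|_{L^2}^2$, we obtain
\eqref{slow}.
$\blacksquare$

\section{Proof of Theorem \ref{orbit}}
\label{sec-orbit}

We follow the variational argument of Hofer and Zehnder \cite{HZ}. It
rests on the following special case of the linking theorem of Benci and
Rabinowitz \cite{BR}; see \cite[Theorem 5.29]{Ra}.

\begin{thm}
\label{linking}
Let $E=E_1\oplus E_2$ be an orthogonal splitting of a real Hilbert
space, and let $f(u)=\frac12(Lu,u)_E+b(u)$. Here $L$ is a bounded
self-adjoint operator preserving $E_1$ and $E_2$, the functional $b$ is
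$C^1$, and $\nabla b$ takes weakly convergent sequences to convergent
ones. Assume that
\begin{itemize}
\item[(i)] every sequence along which $\nabla f\to0$ has a convergent
subsequence;
\item[(ii)] $f\ge\alpha>0$ on some sphere in $E_1$ centered at $0$;
\item[(iii)] $f\le0$ on $E_2$, and $f\le0$ outside a bounded subset of
$E_2\oplus\R e$ for some nonzero $e\in E_1$.
\end{itemize}
Then $f$ has a critical point $u$ with $f(u)\ge\alpha$.
\end{thm}

We first make $K$ quadratic at infinity. Choose $0<\delta<1/2$ so small
that
\[
q(u)=|u_1-c|^2+\delta\sum_{j=2}^n|u_j|^2
\]
is less than $R^2$ on $\Gamma$, and choose $1<\lambda<2$ with
$\lambda R^2<m$. Rounding the corner of $\max(0,\lambda\sigma-m)$, we
get a smooth convex function $g\ge0$ with $g(\sigma)=0$ for
$\sigma\le R^2$ and $g(\sigma)=\lambda\sigma-m$ for large $\sigma$. By
convexity,
\begin{equation}
\label{convex}
\sigma g'(\sigma)\le\lambda\sigma\le g(\sigma)+m,\qquad \sigma\ge0 .
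\end{equation}
The function $\tilde K=K+g\circ q$ is nonnegative, vanishes near $0$,
and equals $\lambda q$ outside a compact set. Hence
$\tilde K(u)=\sum_j\lambda_j|u_j|^2-V(u)$, where $\nabla V$ is
continuous and bounded, $\lambda_1=\lambda\in(1,2)$, and
$\lambda_j=\lambda\delta\in(0,1)$ for $j\ge2$.

Let $E$ be the Sobolev space of loops in $\C^n$ with the norm
$\|u\|_E^2=\sum_k(1+|k|)\|\hat u_k\|^2$. It embeds compactly in $L^2$
and continuously in $L^3$. Let $E_1$ and $E_2$ correspond to the
frequencies $k>0$ and $k\le0$, and let $e=e^{it}e_1$. Consider
\[
f(u)=\A(u)-\oint\tilde K(u)
=\sum_{k,j}(k-\lambda_j)|\hat u_{k,j}|^2+\oint V(u)
=\frac12(Lu,u)_E+b(u).
\]
The operator $L$ is diagonal with entries $2(k-\lambda_j)/(1+|k|)$, so
it is bounded and invertible. The functional $b(u)=\oint V(u)$ is $C^1$
on $L^2$ with bounded gradient. Since $E\subset L^2$ is compact, its
gradient $\nabla b$ in $E$ takes weakly convergent sequences to
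convergent ones and has relatively compact range.

Now (i) follows from $u=L^{-1}(\nabla f(u)-\nabla b(u))$. On $E_1$ we
have $\A(u)\ge\frac12\|u\|_E^2$, while $\oint\tilde K(u)=O(\|u\|_E^3)$
because $\tilde K(v)\le{\rm const}\,\|v\|^3$ on $\C^n$. This gives (ii)
on a small sphere. On $E_2$ we have $f\le\A\le0$. On $E_2\oplus\R e$ the
entries of $L$ are negative and bounded away from $0$, while $b$ grows
at most linearly. This gives (iii).

Let $u$ be a critical point with $f(u)>0$. It solves
$\dot u=X_{\tilde K}(u)$ weakly, with right side in $L^2$. So $u$ is
continuous, and then of class $C^1$. Suppose that
$q(u(t))=\sigma\ge R^2$ for some $t$. Near the set $\{q=\sigma\}$ we
have $\tilde K=m+g\circ q$, and $q$ is conserved there. Hence
$q(u)\equiv\sigma$, and
\[
\A(u)=\oint\big(i(u-ce_1),\dot u\big)
=\frac{g'(\sigma)}2\oint\big(u-ce_1,\nabla q(u)\big)
=\sigma g'(\sigma).
\]
Then $f(u)=\sigma g'(\sigma)-g(\sigma)-m\le0$ by \eqref{convex}, which
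is false. So $u$ stays in the open set $\{q<R^2\}$, where $\tilde K=K$.
Thus $\dot u=X_K(u)$ and $\A(u)-K(u)=f(u)>0$.
$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Ab} A. Abbondandolo, A symplectic Hilbert hotel,
arXiv:2611.29607 (2026).

\bibitem{AM} A. Abbondandolo and P. Majer, A non-squeezing theorem for
convex symplectic images of the Hilbert ball, Calc. Var. Partial
Differential Equations 54 (2015), 1469--1506.

\bibitem{Ar} W. Arveson, Notes on extensions of $C^*$-algebras,
Duke Math. J. 44 (1977), 329--355.

\bibitem{BR} V. Benci and P. H. Rabinowitz, Critical point theorems for
indefinite functionals, Invent. Math. 52 (1979), 241--273.

\bibitem{Bou} J. Bourgain, Approximation of solutions of the cubic
nonlinear Schr\"odinger equations by finite-dimensional equations and
nonsqueezing properties, Internat. Math. Res. Notices (1994), no. 2,
79--88.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and
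T. Tao, Symplectic nonsqueezing of the Korteweg--de Vries flow,
Acta Math. 195 (2005), 197--252.

\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic
manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem{HZ} H. Hofer and E. Zehnder, Symplectic invariants and
Hamiltonian dynamics, Birkh\"auser, Basel, 1994.

\bibitem{KVZ} R. Killip, M. Visan, and X. Zhang, Finite-dimensional
approximation and non-squeezing for the cubic nonlinear Schr\"odinger
equation on $\R^2$, Amer. J. Math. 143 (2021), 613--680.

\bibitem{Ku} S. B. Kuksin, Infinite-dimensional symplectic capacities
and a squeezing theorem for Hamiltonian PDE's, Comm. Math. Phys. 167
(1995), 531--552.

\bibitem{Ra} P. H. Rabinowitz, Minimax methods in critical point theory
with applications to differential equations, CBMS Regional Conference
Series in Mathematics 65, Amer. Math. Soc., 1986.

\bibitem{Ri} L. Rigolli, An alternative proof of infinite dimensional
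Gromov's non-squeezing for compact perturbations of linear maps,
arXiv:1910.13151 (2019).

\bibitem{ST} A. Sukhov and A. Tumanov, Symplectic non-squeezing in
Hilbert space and discrete Schr\"odinger equations,
arXiv:1411.3989 (2014).

\end{thebibliography}

\end{document}
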